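\documentclass{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\fH{\mathfrak H}
\def\fI{\mathfrak I}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\sh{\mathsf h}
\def\sfs{\mathsf s}
\def\ep{\epsilon}
\def\git{/\!\!/}
\def\Hilb{\mathrm{Hilb}}
\def\Sym{\mathrm{Sym}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}

\title[Secant varieties of Calabi--Yau fourfolds]
{Secant varieties of Calabi--Yau fourfolds and\\ commuting symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
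We compute Segre integrals over the smoothable component of the Hilbert scheme of $n$ points on a fourfold with numerically trivial canonical class. These are the degrees of the secant varieties of its sufficiently ample embeddings. The answer is expressed through the integral of an explicit rational function of $\lfloor n/2\rfloor$ variables. It holds under a dimension bound on non-smoothable Gorenstein schemes, and unconditionally for $n\le 14$.
\end{abstract}

\maketitle

\section{Introduction}

The good degenerations of Li and Wu \cite{LW} reduce integrals over Hilbert schemes of points to integrals for toric varieties. The reduction leads to a formula when the toric integrals can be evaluated. This is so for curves and surfaces, where the Hilbert scheme is smooth, and for the virtual classes of Donaldson--Thomas theory. Classical enumerative problems ask instead for the fundamental class of the smoothable component, which is singular in higher dimension. In this paper, we treat one such problem in dimension four.

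We work over $\bC$. For a smooth quasi-projective fourfold $X$, let $H_n(X)\subset \Hilb^n_X$ be the closure of the locus of reduced subschemes. It has dimension $4n$. A line bundle $L$ on $X$ gives a tautological bundle $L^{[n]}$, with fiber $H^0(L|_Z)$ at $Z$. For projective $X$ we set
$$N_n(X,L)=\int_{H_n(X)}\frac{1}{c\bigl((L^{[n]})^\vee\bigr)},\qquad Z(X,L)=\sum_{n\ge 0}N_n(X,L)\,q^n .$$

Suppose $H^0(L)\to H^0(L|_Z)$ is surjective for all $Z$ of length at most $2n$. Then the linear spans of two subschemes of length $n$ meet in the span of their intersection. The bundle of lines in $(L^{[n]})^\vee$ therefore maps birationally onto the $n$-th secant variety, the closure of the union of the spans of $n$ points. So $N_n(X,L)$ is the degree of this variety.

Our formula is valid under the following condition.

\begin{defi}\label{cond}
We say $(G_n)$ holds if, for every $k\le n$, the locus of non-smoothable Gorenstein subschemes in $\Hilb^k_{\bA^4}$ is empty or has dimension less than $4k$.
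\end{defi}

Casnati, Jelisiejew and Notari \cite{CJN} proved that every Gorenstein scheme of length at most $14$ and embedding dimension at most $5$ is smoothable. Thus $(G_{14})$ holds. No condition is placed on schemes that are not Gorenstein; the full Hilbert scheme is already reducible for $n=8$.

We first state the local result. Let a torus act on $\bA^4$ with tangent weights $\ep_1,\ldots,\ep_4$, and on a line $\mathbf w$ with weight $w$. We write $c_1,\ldots,c_4$ for the elementary symmetric functions of the $\ep_i$. Localization defines a rational function
\begin{equation}\label{hn}
\sh_n(\ep,w)=\int_{H_n(\bA^4)}\frac{1}{e\bigl((\cO^{[n]})^\vee\otimes\mathbf w\bigr)} .
\end{equation}

Let $\ell=\lfloor n/2\rfloor$. Let $\Delta_n$ be the set of positive roots of $SO(n)$. It consists of the linear forms $\phi_j\pm\phi_k$ for $1\le j<k\le \ell$ and, when $n$ is odd, also of the forms $\phi_j$. We put
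$$P=\prod_{i=1}^3(\ep_i+\ep_4),\qquad
\Omega(x)=\frac{x^2\prod_{i=1}^3\bigl(x^2+(\ep_i+\ep_4)^2\bigr)}{\prod_{i=1}^4(x^2+\ep_i^2)} .$$
For positive real $\ep_i$ and $w$, we define
\begin{equation}\label{sn}
\sfs_n(\ep,w)=\frac{(P/2c_4)^\ell}{\ell!\,(wc_4)^{n-2\ell}}
\int_{\bR^\ell}\ \prod_{\alpha\in\Delta_n}\Omega(\alpha)\ 
\prod_{j=1}^\ell\frac{d\phi_j/2\pi}{(\phi_j^2+w^2/4)\prod_{i=1}^4(4\phi_j^2+\ep_i^2)} .
\end{equation}
The integral converges absolutely, since $\Omega$ is bounded.

\begin{theo}\label{local}
The function $\sfs_n$ is rational. Neither $\sfs_n$ nor $\sh_n$ has a pole along the hyperplane $c_1=0$. If $(G_n)$ holds, in particular if $n\le 14$, then
$$\sh_n|_{c_1=0}=\sfs_n|_{c_1=0}.$$
\end{theo}

To state the global result, we define rational functions $\Phi_k$ by
\begin{equation}\label{Phi}
c_4\cdot\log\Bigl(\sum_{n\ge 0}\sfs_n|_{c_1=0}\,q^n\Bigr)=\sum_{k\ge 1}\Phi_k\,q^k .
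\end{equation}

\begin{theo}\label{global}
Suppose $(G_n)$ holds, for instance $n\le 14$. For $k\le n$, the expansion of $\Phi_k$ at $w=\infty$ has the form
$$\Phi_k=w^{4-5k}\Bigl(A_k+B_k\frac{c_2}{w^2}+C_k\frac{c_3}{w^3}+\frac{D_kc_2^2+E_kc_4}{w^4}+O(w^{-5})\Bigr)$$
with rational numbers $A_k,\ldots,E_k$. Let $X$ be a smooth projective fourfold with numerically trivial canonical class, and let $L$ be a line bundle on $X$. Then, modulo $q^{n+1}$,
\begin{align*}
\log Z(X,L)=\sum_{k=1}^n q^k\int_X\Bigl[&\binom{5k-1}{4}A_k\,L^4+\binom{5k-1}{2}B_k\,L^2c_2(X)\\
&+(5k-1)\,C_k\,L\,c_3(X)+D_k\,c_2(X)^2+E_k\,c_4(X)\Bigr].
\end{align*}
\end{theo}

This gives the degrees of the first fourteen secant varieties for sufficiently ample embeddings of every Calabi--Yau, hyperk\"ahler or abelian fourfold. The integrals involved have at most seven variables.

The proof of Theorem \ref{local} makes no use of the local structure of $H_n(\bA^4)$. The total space of $(\cO^{[n]})^\vee$ contracts birationally onto an affine variety whose points involve only Gorenstein schemes and zero-cycles. This variety lies in a quotient of the space of four commuting symmetric matrices and a vector. In exactly four variables, the commutators form an isotropic section of an orthogonal bundle. The two-periodic complex of this section has generic rank one on our variety, and its character is an integral over the orthogonal group.

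\medskip
\noindent{\bf Comments}.
For surfaces, the series $Z(X,L)$ was conjectured by Lehn \cite{Le} and determined by Voisin \cite{Vo} and by Marian, Oprea and Pandharipande \cite{MOP}. Rennemo \cite{Re} proved in all dimensions that the numbers $N_n$ are universal polynomials in Chern numbers. B\'erczi and Szenes \cite{BS} approach tautological integrals over the smoothable component by residue formulas whose numerators are equivariant classes of auxiliary singular varieties. The integrand of \eqref{sn} contains no such class. The virtual class of the Hilbert scheme of a Calabi--Yau fourfold \cite{OT} has dimension $n$, and does not compute $N_n$.

Several ingredients are taken from earlier work. The combination of good degenerations with algebraic cobordism in Section 2 follows Levine and Pandharipande \cite{LP} and Tzeng \cite{Tz}. The principle that secant varieties see only Gorenstein schemes is due to Buczy\'nska and Buczy\'nski \cite{BB}. The complex of an isotropic section appears in \cite{PV} and \cite{OT}; Kool and Rennemo \cite{KR} use it for commuting matrices without the symmetry condition. Orthogonal group integrals with the kernel $\Omega$ occur in the physics of orientifolds \cite{BFFGLP, FMP, HKKP}. What we add is the identification of the integral \eqref{sn} with the fundamental class integral \eqref{hn}.

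These results fall short of a full analogue of Lehn's formula. We do not sum the series in closed form, and we do not treat $K_X\not\equiv 0$. Moreover, $(G_n)$ fails for large $n$: there are non-smoothable Gorenstein subschemes of $\bA^4$ of length $140$, found by a dimension count (see \cite{BB}). We do not know whether the formula remains true in that range.

\section{Degeneration of Segre integrals}

In this section we express $Z(X,L)$ through the functions $\sh_n$. We assume nothing about $K_X$ or $n$.

\subsection{The degeneration formula}

Let $W\to B$ be a smooth quasi-projective morphism of relative dimension four, with $B$ smooth. Let $H_n(W/B)$ be the closure of the locus of reduced subschemes in the relative Hilbert scheme. Suppose $Z\subset W_b$ has connected components of lengths $n_1,\ldots,n_r$. Relative coordinates at the points of $Z$ identify the relative Hilbert scheme, \'etale locally near $Z$, with $B\times\prod\Hilb^{n_j}_{\bA^4}$. This preserves the locus of reduced subschemes. So it identifies $H_n(W/B)$ with
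\begin{equation}\label{product}
B\times H_{n_1}(\bA^4)\times\cdots\times H_{n_r}(\bA^4).
\end{equation}
In particular $H_n(W/B)$ is flat over $B$, with fibers $H_n(W_b)$.

Let $\mathcal X\to C$ be a simple degeneration of projective fourfolds. We assume that its central fiber is a union $Y_-\cup Y_+$ of two smooth divisors, meeting transversally along $D$. We recall the results of \cite[Sections 4 and 5]{LW} for the constant Hilbert polynomial $n$.

There is a Deligne--Mumford stack $\fI^n$, proper over $C$, with fiber $\Hilb^n_{X_c}$ over $c\neq 0$. It parameterizes stable subschemes of length $n$ in the smooth loci of the fibers of the expanded degenerations $\mathcal X[k]\to C[k]$. There are similar proper stacks $\fI^n(Y_\pm,D)$ for the two pairs. The central fiber of $\fI^n$ is the union of the products
$$\fI^{n_-}(Y_-,D)\times \fI^{n_+}(Y_+,D),\qquad n_-+n_+=n.$$

For a pair $(Y,D)$ with a line bundle, we let $\fH^n(Y,D)\subset\fI^n(Y,D)$ be the closure of the locus of reduced subschemes of $Y-D$. The Segre integrals over these stacks define a series $Z(Y/D)$. We fix a line bundle on $\mathcal X$ and omit its pullbacks from the notation.

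\begin{lemm}\label{degen}
For $c\ne 0$ we have $Z(X_c)=Z(Y_-/D)\,Z(Y_+/D)$.
\end{lemm}

\begin{proof}
Let $\fH^n\subset\fI^n$ be the closure of the locus of reduced subschemes. By \eqref{product}, its charts are flat over $C[k]$, and reduced subschemes are dense in every fiber. The locus over $0\in C$ is the divisor $t_1\cdots t_{k+1}=0$ in $C[k]$. By flatness, each component of the central fiber of a chart dominates a component of this divisor. Its general point is therefore a reduced subscheme of $Y_-\cup Y_+-D$. At such a point $\fH^n\to C$ is smooth.

Hence the cycle of the central fiber is
$$\sum_{n_-+n_+=n}[\fH^{n_-}(Y_-,D)]\times[\fH^{n_+}(Y_+,D)].$$
On each product, the tautological bundle is the direct sum of the tautological bundles of the factors. The lemma follows because $\fH^n$ is proper and flat over $C$.
\end{proof}

\begin{prop}\label{cobordism}
Each coefficient of $\log Z(X,L)$ is a universal linear combination of the Chern numbers of $(X,L)$. It is determined by its values on products of projective spaces.
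\end{prop}

\begin{proof}
Let $R=\bP(N_{D/Y_-}\oplus\cO)$, with the line bundle pulled back from $D$. It has disjoint sections $D_\pm$ with normal bundles $N_{D/Y_\pm}$. We apply Lemma \ref{degen} to the deformations to the normal cones of $D\subset Y_\pm$ and of $D_-\subset R$. This gives
$$Z(Y_\pm)=Z(Y_\pm/D)\,Z(R/D_\mp),\qquad Z(R)=Z(R/D_-)\,Z(R/D_+).$$
Therefore $Z(X_c)Z(R)=Z(Y_-)Z(Y_+)$.

The series $Z$ is also multiplicative on disjoint unions. So $\log Z$ is a homomorphism on the double point cobordism group of fourfolds with a line bundle. By \cite{LeeP}, after tensoring with $\bQ$ this group is spanned by products of projective spaces with line bundles, and is dual to the space of Chern numbers.
\end{proof}

\subsection{Reduction to affine space}

We write
$$\log\sum_{n\ge 0}\sh_n\,q^n=\sum_{k\ge 1}f_k\,q^k,\qquad F_k=c_4f_k .$$
The function $F_k$ is symmetric in the $\ep_i$, and is homogeneous of degree $4-5k$. We expand it at $w=\infty$; only negative powers of $w$ occur.

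Let $X$ be a smooth toric fourfold covered by invariant copies of $\bA^4$, and let $L$ be an equivariant line bundle. Let $\ep(p)$ be the tangent weights at a fixed point $p$, and let $l(p)$ be the weight of $L$. By localization \cite{EG} and \eqref{product},
\begin{equation}\label{toric}
\log\sum_{n\ge0} q^n\int_{H_n(X)}\frac{1}{e\bigl((L^{[n]})^\vee\otimes\mathbf w\bigr)}
=\sum_{k\ge1} q^k\sum_p f_k\bigl(\ep(p),w-l(p)\bigr).
\end{equation}

\begin{lemm}\label{poly}
The coefficients of the expansion of $F_k$ are polynomials in $c_1,\ldots,c_4$.
\end{lemm}

\begin{proof}
The Hilbert--Chow morphism and the coordinate projections give a proper morphism $H_n(\bA^4)\to(\Sym^n\bA^1)^4$. The target is a representation with weights $j\ep_i$, $1\le j\le n$. So the coefficients of $\sh_n$, and hence those of $f_k$, are Laurent polynomials in the $\ep_i$. By symmetry, it remains to show that $f_k$ has at most a simple pole along $\ep_1=0$.

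We take $X=\bP^1\times\bA^3$. Then $H_n(X)$ is proper over $(\Sym^n\bA^1)^3$, so the left side of \eqref{toric} is regular along $\ep_1=0$. We subtract the identity for $L=\cO$ from that for $L=\cO(-1)$, linearized to have weight zero at the first fixed point. Suppressing $\ep_2,\ep_3,\ep_4$, we find that
$$f_k(-\ep_1,w-\ep_1)-f_k(-\ep_1,w)$$
is regular along $\ep_1=0$.

Suppose $f_k=g\,\ep_1^{-r}+O(\ep_1^{1-r})$ with $r\ge 2$. Such a form exists with some $r$, because the pole order is bounded by $k$. The coefficient of $\ep_1^{1-r}$ in the difference is $\pm\partial g/\partial w$, so $\partial g/\partial w=0$. Since $g$ involves only negative powers of $w$, we get $g=0$.
\end{proof}

\begin{prop}\label{reduction}
For every smooth projective fourfold $X$ and every line bundle $L$,
$$\log Z(X,L)=\sum_{k\ge1}q^k\int_XF_k\bigl(c_1(X),\ldots,c_4(X);\,1-c_1(L)\bigr).$$
\end{prop}

\begin{proof}
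By Proposition \ref{cobordism}, we may assume that $X$ is a product of projective spaces. By Lemma \ref{poly} and localization on $X$, the inner sum in \eqref{toric} is the equivariant integral of $F_k(c(X);w-c_1(L))$. We set the equivariant parameters of $X$ to zero, and then put $w=1$.
\end{proof}

\section{Commuting symmetric matrices}

\subsection{The affine quotient}

Let $V=\bC^n$ with its standard symmetric form $(\ ,\ )$, and let $G=O(V)$. We denote by $\fp\cong S^2V$ and $\fk\cong\Lambda^2V$ the spaces of symmetric and of skew matrices. We set
$$Y=\{(B_1,B_2,B_3,B_4,v)\}=\fp^{\oplus 4}\times V.$$
Inside $Y$ we consider the closed subsets, with reduced structure,
$$\mathcal C=\{[B_i,B_j]=0\text{ for all }i,j\}\ \subset\ \mathcal C'=\{[B_i,B_4]=0\text{ for all }i\}.$$

A five-dimensional torus $\widetilde T$ acts on $Y$ so that the entries of $B_i$ have character $t_i$ and those of $v$ have character $z$. We let $T\subset\widetilde T$ be the subtorus $t_1t_2t_3t_4=1$. Characters and weights are related by
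\begin{equation}\label{subst}
t_i=e^{-\beta\ep_i},\qquad z=e^{-\beta w/2},
\end{equation}
so $T$ corresponds to the hyperplane $c_1=0$.

By the first fundamental theorem for the orthogonal group \cite{Pr}, the ring $\bC[Y]^G$ is generated by the functions
\begin{equation}\label{gens}
\tr W(B)\quad\text{and}\quad (W(B)v,v),
\end{equation}
where $W$ runs over the words in four letters.

A point of $\mathcal C$ makes $V$ a module over $\bC[x]=\bC[x_1,\ldots,x_4]$. We attach to it the support cycle $\gamma\in\Sym^n\bA^4$ of this module, and the linear functional
$$\varphi:\bC[x]\longrightarrow\bC,\qquad\varphi(f)=(f(B)v,v).$$
Let $U\subset\bC[x]$ be the span of the monomials with all exponents less than $n$. By the Cayley--Hamilton theorem, every value of $\varphi$ is a polynomial in the coordinates of $\gamma$ and $\varphi|_U$. In view of \eqref{gens}, we obtain a closed embedding
\begin{equation}\label{embed}
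(\gamma,\varphi|_U):\ \mathcal C\git G\longrightarrow\Sym^n\bA^4\times U^\vee .
\end{equation}

Let $E_n$ be the total space of $(\cO^{[n]})^\vee\otimes\mathbf w$ over $H_n(\bA^4)$. It is irreducible of dimension $5n$. Again by the Cayley--Hamilton theorem, $U\to H^0(\cO_Z)$ is surjective for every $Z$ of length $n$. So $E_n$ is closed in $H_n(\bA^4)\times U^\vee$, and the equivariant morphism
\begin{equation}\label{contract}
E_n\longrightarrow\Sym^n\bA^4\times U^\vee
\end{equation}
is proper. It is birational onto its image, which we call $S_n$.

\begin{prop}\label{support}
The variety $S_n$ is contained in $\mathcal C\git G$. If $(G_n)$ holds, its complement has dimension less than $5n$.
\end{prop}

\begin{proof}
A general point of $E_n$ is a functional $f\mapsto\sum\lambda_jf(p_j)$ with distinct points $p_j$. It is realized by diagonal matrices with joint spectrum $\{p_j\}$ and by the vector $v=(\sqrt{\lambda_j})$. Since \eqref{embed} is closed, the first assertion follows.

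Let $(B,v)\in\mathcal C$. We form the ideal
$$I_\varphi=\{f\in\bC[x]\mid\varphi(fg)=0\text{ for all }g\}.$$
It contains the annihilator of $v$. Hence $\bC[x]/I_\varphi$ is a subquotient of the module $V$. It defines a subscheme $Z_\varphi$ of length $k\le n$, and
$$\gamma=[Z_\varphi]+\gamma',\qquad\gamma'\in\Sym^{n-k}\bA^4.$$
The pairing $\varphi(fg)$ on $\bC[x]/I_\varphi$ is nondegenerate, so $Z_\varphi$ is Gorenstein.

Suppose $Z_\varphi$ is smoothable. We add $n-k$ distinct points away from $Z_\varphi$ and extend $\varphi$ by zero. This gives a point of $E_n$. Letting the added points tend to $\gamma'$, and using that $S_n$ is closed, we see that $(\gamma,\varphi|_U)\in S_n$.

So the complement of $S_n$ is parameterized by triples $(Z_\varphi,\varphi,\gamma')$ with $Z_\varphi$ Gorenstein and not smoothable. Under $(G_n)$, the triples with a given $k$ form a family of dimension less than $4k+k+4(n-k)\le 5n$.
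\end{proof}

\subsection{Characters and volumes}

The weight spaces of $T$ in the modules below have infinite dimension. We therefore define characters by localization.

Let $A$ be an affine space with a linear torus action, whose coordinates have non-trivial characters $\lambda_1,\ldots,\lambda_m$. For an equivariant coherent sheaf $\cF$ on $A$, we set
\begin{equation}\label{char}
\chi(\cF)=\frac{\sum_i(-1)^i\,[\mathrm{Tor}_i(\cF,\cO_0)]}{\prod_j(1-\lambda_j)} .
\end{equation}
This is additive in $\cF$. It commutes with restriction to any subtorus on which the $\lambda_j$ stay non-trivial. When a one-parameter subgroup contracts $A$, it is the usual Hilbert series.

The volume $\vol(\Gamma)$ of an invariant cycle $\Gamma$ on $A$ is its equivariant class divided by the equivariant Euler class of $A$. Suppose the support of $\cF$ has dimension at most $r$. The first possibly non-zero term of the equivariant Chern character of $\cF$ is the class of the $r$-cycle $[\cF]_r$ (see \cite[Section 6.6]{CG}). Hence, under the substitution \eqref{subst},
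\begin{equation}\label{leading}
\chi(\cF)=\beta^{-r}\vol([\cF]_r)+O(\beta^{1-r}).
\end{equation}

The quotient $Y\git G$ has coordinates that are $T$-invariant, such as $\tr B_1B_2B_3B_4$. The next lemma shows that they can be avoided on $\mathcal C'$.

\begin{lemm}\label{finite}
There is a $\widetilde T$-equivariant morphism from $Y\git G$ to an affine space $A$, finite on $\mathcal C'\git G$, such that the character of every coordinate of $A$ is non-trivial on $T$.
\end{lemm}

\begin{proof}
We choose finitely many generators of $\bC[Y]^G$ of positive degree from \eqref{gens}, including $\tr B_4^j$ for $1\le j\le n$. We then discard those traces that involve both $B_4$ and another $B_i$. The remaining functions are the coordinates of $A$. Their characters are positive powers of $t_4$, non-constant monomials in $t_1,t_2,t_3$, or monomials containing $z^2$. None of these is trivial on $T$.

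Suppose they all vanish at a point of $\mathcal C'$. Then $B_4$ is nilpotent. It commutes with the other $B_i$, so every word containing it is nilpotent. Thus the discarded generators vanish as well. The fiber of $\mathcal C'\git G\to A$ over the origin is therefore the vertex alone. Since the coordinate rings are positively graded, the morphism is finite.
\end{proof}

We fix such an $A$. The composite $E_n\to S_n\to A$ is proper, and its first arrow is birational. Localization commutes with proper pushforward. Identifying $[S_n]$ with its pushforward to $A$, we get
\begin{equation}\label{volume}
\sh_n=\int_{E_n}1=\vol([S_n]).
\end{equation}
In particular $\sh_n$ has no pole along $c_1=0$.

\subsection{The two-periodic complex}

Let $\Lambda=\fk^{\oplus3}$. We identify $\Lambda^\vee$ with $\Lambda$ as a $G$-module by the trace form. We define $G$-equivariant maps $a:Y\to\Lambda$ and $b:Y\to\Lambda^\vee$ by
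$$a=\bigl([B_1,B_4],[B_2,B_4],[B_3,B_4]\bigr),\qquad b=\bigl([B_2,B_3],[B_3,B_1],[B_1,B_2]\bigr).$$
The invariance of the trace and the Jacobi identity give
$$\langle a,b\rangle=\tr\Bigl(B_4\bigl([[B_2,B_3],B_1]+[[B_3,B_1],B_2]+[[B_1,B_2],B_3]\bigr)\Bigr)=0 .$$

Let $K=\bC[Y]\otimes\bigwedge^\bullet\Lambda^\vee$, graded by parity. It carries the two differentials
$$\iota_a\qquad\text{and}\qquad d=\iota_a+b\wedge .$$
We give the $i$-th summand of $\Lambda^\vee$ the character $t_it_4$. Then $\iota_a$ is $\widetilde T$-equivariant. The operator $b\wedge$ multiplies characters by $t_1t_2t_3t_4$, so $d$ is $T$-equivariant. We set
$$\cE^\pm=H^\pm(K,\iota_a)^G,\qquad\cF^\pm=H^\pm(K,d)^G .$$
These are finitely generated $\bC[Y]^G$-modules.

The anticommutators of $d$ with constant wedge and contraction operators are the entries of $a$ and of $b$. So $\cF^\pm$ is supported on $\mathcal C\git G$. In the same way, $\cE^\pm$ is supported on $\mathcal C'\git G$. By Lemma \ref{finite}, all four modules define coherent sheaves on $A$.

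\begin{lemm}\label{generic}
At the generic point of $S_n$, the module $\cF^+$ has length one and $\cF^-$ vanishes.
\end{lemm}

\begin{proof}
We invert the discriminant of $B_4$, which is $G$-invariant and is not identically zero on $S_n$. A symmetric matrix with distinct eigenvalues is diagonal in an orthonormal basis. In that basis one sees that $[\,\cdot\,,B_4]:\fp\to\fk$ is surjective. Hence $a$ is a submersion on this open set, and its zero scheme there is smooth. It consists of simultaneously diagonalizable matrices, so it coincides with $\mathcal C$.

The Koszul complex $(K,\iota_a)$ is thus a resolution of $\cO_{\mathcal C}$ on this open set. By the spectral sequence in the proof of Lemma \ref{compare} below, $H^+(K,d)=\cO_{\mathcal C}$ and $H^-(K,d)=0$ there. The quotient of this part of $\mathcal C$ is an open subset of $S_n$. Taking invariants proves the lemma.
\end{proof}

We define, for $|t_i|<1$ and $|z|<1$,
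\begin{equation}\label{Molien}
M_n(t,z)=\int_{O(n,\bR)}\frac{\prod_{i=1}^3\det_{\Lambda^2V}(1-t_it_4g)}{\det_V(1-zg)\,\prod_{i=1}^4\det_{S^2V}(1-t_ig)}\,dg,
\end{equation}
where $dg$ is the Haar measure of total mass one.

\begin{lemm}\label{compare}
The function $M_n$ is a Laurent polynomial divided by $\prod_j(1-\lambda_j)$, where the $\lambda_j$ are the characters of the coordinates of $A$. Its restriction to $T$ is $\chi(\cF^+)-\chi(\cF^-)$.
\end{lemm}

\begin{proof}
The weight spaces of $\widetilde T$ in $K$ have finite dimension. By Molien's formula, $M_n$ is the alternating Hilbert series of $K^G$. Since $\iota_a$ is $\widetilde T$-equivariant, this equals $\chi(\cE^+)-\chi(\cE^-)$. The first assertion now follows from \eqref{char}.

To compare $\cE$ with $\cF$, we unfold the two-periodic complex to $K[u,u^{-1}]$, with differential $\iota_a+u\,b\wedge$. Here $\bigwedge^i$ has degree $-i$ and $u$ has degree $2$. The filtration by powers of $u$ is finite in each degree. After taking $G$-invariants, it gives a two-periodic spectral sequence from $\cE^\pm$ to $\cF^\pm$, which stops after finitely many pages.

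The differentials are odd, $\bC[Y]^G$-linear and $T$-equivariant. Every page is coherent on $A$. Therefore $[\cE^+]-[\cE^-]=[\cF^+]-[\cF^-]$ in the $T$-equivariant Grothendieck group of $A$. Applying \eqref{char} proves the second assertion.
\end{proof}

\begin{rema}
For general $t\in\widetilde T$, the function $M_n$ receives contributions from the components of $\mathcal C'$ on which $B_1,B_2,B_3$ do not commute. The operator $b\wedge$ cancels them, but it is equivariant only on $T$. This is the one place where the Calabi--Yau condition is used.
\end{rema}

\section{The formula for secant degrees}

\subsection{Proofs of the theorems}

We need the leading term of the integral \eqref{Molien}. It is computed in the Appendix.

\begin{lemm}\label{asymp}
For positive real $\ep_i$ and $w$, under the substitution \eqref{subst},
$$\lim_{\beta\to0^+}\beta^{5n}M_n=\sfs_n(\ep,w).$$
\end{lemm}

\begin{proof}[Proof of Theorem \ref{local}]
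We expand $M_n$ as a Laurent series in $\beta$. By Lemma \ref{compare}, the coefficients are rational functions of $(\ep,w)$, and their denominators are products of weights of $A$. By Lemma \ref{finite}, none of these weights vanishes identically on $c_1=0$. So the expansion may be restricted to that hyperplane term by term.

By Lemma \ref{asymp}, the coefficients of $\beta^{-r}$ with $r>5n$ vanish on the positive orthant, hence identically. The coefficient of $\beta^{-5n}$ is $\sfs_n$. Thus $\sfs_n$ is rational and has no pole along $c_1=0$. By Lemma \ref{compare},
$$\chi(\cF^+)-\chi(\cF^-)=\beta^{-5n}\,\sfs_n|_{c_1=0}+O(\beta^{1-5n}).$$

Now suppose $(G_n)$ holds. By Proposition \ref{support}, the supports of $\cF^\pm$ have dimension at most $5n$, and $S_n$ is their only possible component of that dimension. By Lemma \ref{generic},
$$[\cF^+]_{5n}-[\cF^-]_{5n}=[S_n].$$
Applying \eqref{leading} to the torus $T$, and then \eqref{volume}, we obtain
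$$\chi(\cF^+)-\chi(\cF^-)=\beta^{-5n}\,\sh_n|_{c_1=0}+O(\beta^{1-5n}).$$
Comparing the two expansions proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The condition $(G_n)$ implies $(G_k)$ for $k\le n$. By Theorem \ref{local}, $\Phi_k=F_k|_{c_1=0}$ in this range. The form of its expansion follows from Lemma \ref{poly} and homogeneity.

If $K_X$ is numerically trivial, all Chern numbers involving $c_1(X)$ vanish. So we may replace $F_k$ by $\Phi_k$ in Proposition \ref{reduction}. Finally, for $0\le j\le4$, the coefficient of $L^{4-j}$ in $(1-L)^{4-j-5k}$ is $\binom{5k-1}{4-j}$. This gives the stated formula.
\end{proof}

\subsection{The first two terms}

We check the normalization against a classical formula. We have $\sfs_1=1/(wc_4)$, so $\Phi_1=1/w$.

For $n=2$, let $(a_1,\ldots,a_5)=(\ep_1,\ldots,\ep_4,w)$. Substituting $u=2\phi_1$ and taking residues, we get
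$$\sfs_2=\frac{P}{c_4}\int_\bR\frac{du/2\pi}{\prod_j(u^2+a_j^2)}=\frac{P}{c_4}\sum_{j=1}^5\frac{1}{2a_j\prod_{k\ne j}(a_k^2-a_j^2)} .$$
On $c_1=0$ we have $P=c_3$, and the sum simplifies to
$$\sfs_2=\frac{1}{2w^2c_4^2}\Bigl(1-\frac{c_4}{\prod_i(w+\ep_i)}\Bigr).$$
Hence
$$\Phi_2=\frac{-1}{2w^2(w^4+c_2w^2+c_3w+c_4)} ,$$
and Theorem \ref{global} gives
$$2N_2(X,L)=(L^4)^2-126\,L^4+36\,L^2c_2+9\,Lc_3-c_2^2+c_4 .$$
This is the double point formula for a general projection of $X$ to $\bP^8$.

\begin{appendix}

\section{Proof of Lemma \ref{asymp}}

We apply Weyl's integration formula to each of the two components of $O(n,\bR)$. The eigenvalues of $g$ are $e^{\pm i\theta_1},\ldots,e^{\pm i\theta_r}$, together with fixed eigenvalues $\pm1$. On the identity component, $r=\ell$, and there is one fixed eigenvalue $1$ when $n$ is odd. On the other component, $-1$ is always among the fixed eigenvalues.

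On $\Lambda^2V$, exactly $r$ eigenvalues of $g$ are identically $1$. Let $\Xi$ be the list of the others. The Weyl density is a constant multiple of $\prod_{\xi\in\Xi}(1-\xi)$. The eigenvalues on $S^2V$ are those on $\Lambda^2V$, together with the squares of the eigenvalues $y$ on $V$. So the integrand, including the density, is a constant multiple of
\begin{equation}\label{three}
\prod_{\xi\in\Xi}\frac{(1-\xi)\prod_{i\le3}(1-t_it_4\xi)}{\prod_{i\le4}(1-t_i\xi)}\cdot
\Bigl(\frac{\prod_{i\le3}(1-t_it_4)}{\prod_{i\le4}(1-t_i)}\Bigr)^{r}\cdot
\prod_y\frac{1}{(1-zy)\prod_{i\le4}(1-t_iy^2)} .
\end{equation}

For fixed $c>0$, the quantity $|1-e^{-\beta c}\xi|$ is comparable to $\beta+|1-\xi|$, uniformly for $|\xi|=1$ and $0<\beta\le1$. Hence the first factor of \eqref{three} is uniformly bounded, and the second is $O(\beta^{-r})$.

In the third factor, a fixed eigenvalue $1$ contributes $O(\beta^{-5})$, and a fixed eigenvalue $-1$ contributes $O(\beta^{-4})$. A pair $e^{\pm i\theta}$ with $|\theta|\le\pi$ contributes at most a constant times
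\begin{equation}\label{bound}
(\beta+|\theta|)^{-2}\bigl(\beta+\mathrm{dist}(\theta,\pi\mathbb Z)\bigr)^{-8}.
\end{equation}
The integral of \eqref{bound} over $|\theta|\le\pi/2$ is $O(\beta^{-9})$. Over the rest of the circle it is $O(\beta^{-7})$.

It follows that the non-identity component contributes $O(\beta^{1-5n})$. So does the part of the identity component on which some $|\theta_j|$ exceeds $\pi/2$.

On the remaining part we put $\theta_j=\beta\phi_j$. After multiplication by $\beta^{5n}$, the integrand is dominated by a constant times $\prod_j(1+|\phi_j|)^{-10}$. So we may take the limit under the integral sign. Each pair of opposite roots $\pm\alpha$ gives $\Omega(\alpha)$. The second factor of \eqref{three} gives $(P/c_4)^\ell$. The third gives
$$\Bigl(\frac{2}{wc_4}\Bigr)^{n-2\ell}\ \prod_{j=1}^\ell\frac{1}{(\phi_j^2+w^2/4)\prod_i(4\phi_j^2+\ep_i^2)} .$$
The identity component has mass $1/2$, and its Weyl group has order $2^{n-\ell-1}\ell!$. The limiting measure is therefore $(2^{n-\ell}\ell!)^{-1}\prod_j d\phi_j/2\pi$. Multiplying these factors gives \eqref{sn}. \qed

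\end{appendix}

\end{document}
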